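\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Amp}{{\rm Amp}}
\newcommand{\Adj}{{\rm Adj}}
\newcommand{\Fib}{{\rm Fib}}
\newcommand{\im}{{\rm im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}

\title{\bf Linear Zeros of Associahedral Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The planar $\phi^3$ amplitude of $m$ particles is the toric amplitude of the associahedron. We study the linear spaces on which it is defined and vanishes. We prove that they have codimension at least $m-3$, and we list all those of codimension $m-3$. For $m\geq 7$ their number is $m$ times a Fibonacci number. In arbitrary codimension, we classify the zeros that are invariant under translations of the ABHY associahedron. There are $2^{m-4}$ maximal ones. Finally, we show that the unrestricted problem is wild: the Fano schemes of the universal adjoints of associahedra satisfy Mn\"ev universality up to retraction.
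\end{abstract}

\section{Introduction}

Attach a variable $x_{ij}$ to each of the $n=m(m-3)/2$ diagonals of a convex $m$-gon. The tree-level amplitude of $m$ particles in ${\rm Tr}(\phi^3)$ theory is the rational function
\begin{equation}\label{eq:amp}
\Amp_m(x)\,=\,\sum_{\mathcal T}\ \prod_{(i,j)\in \mathcal T}\frac{1}{x_{ij}},
\end{equation}
where $\mathcal T$ runs over all triangulations. In the terminology of Telen \cite{Tel}, this is the toric amplitude of the ABHY associahedron \cite{ABHY} of dimension $d=m-3$. Its numerator $\Adj_m=\Amp_m\cdot\prod x_{ij}$ is the universal adjoint, and it defines a hypersurface $\cA_m\subset\PP^{n-1}$.

We call a linear subspace $L\subseteq\CC^n$ \emph{regular} if it lies in no coordinate hyperplane. A \emph{zero} is a regular subspace on which $\Amp_m$ vanishes identically. Zeros govern all linear spaces in $\cA_m$. Indeed, on any such space, either two crossing diagonals vanish, or the vanishing diagonals dissect the polygon and the space projects to a zero of one of the cells. This paper is about the classification of zeros.

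\begin{example}\label{ex:intro}
Put $c_{ij}=x_{ij}+x_{i+1,j+1}-x_{i,j+1}-x_{i+1,j}$, where $x$ is $0$ on the sides of the polygon. For $2\leq k\leq m-2$, the equations
\begin{equation}\label{eq:rect}
c_{ij}=0\quad\text{for all }\ 1\leq i<k<j\leq m-1
\end{equation}
define a zero. These spaces and their rotations are the \emph{hidden zeros} of Arkani-Hamed, Cao, Dong, Figueiredo and He \cite{hidden}. We refer to them as \emph{rectangles}. For $m\geq5$, exactly $m$ rectangles have codimension $m-3$. They are called \emph{skinny}. We will see that the total number of zeros of that codimension is as follows:
\[
\begin{array}{c|cccccccc}
m&4&5&6&7&8&9&10&11\\ \hline
\text{number of zeros}&1&5&14&21&40&72&130&231
\end{array}
\]
\end{example}

Poles of amplitudes are explained by factorization, but their zeros are much less understood. Describing the linear spaces in a universal adjoint, that is, its Fano schemes $F_k$, is one of the two goals set in \cite{Tel}. Three questions arise for $\cA_m$. What are the largest zeros? Which zeros come from the vanishing of the entire canonical form of the associahedron, as the rectangles do? Is there a combinatorial list of all zeros? We answer these questions.

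\paragraph{Related work.}
The rectangles were explained in \cite{hidden} by flattening the associahedron. They determine the amplitude within a natural class of rational functions \cite{Rod,RSN}. Telen \cite{Tel} finds linear spaces in the universal adjoint of any fan, among them the column span $\im(U)$ of the ray matrix, and he describes the Fano schemes for $m=5$. The closest work is that of Li and Rodina \cite{LR}. They extend a splitting formula of Jones and Paranjape \cite{JP} and use it to construct five further families of zeros for all $m$. They also give continuous families for $m=5,6$, and they report more examples, from finite searches, whose pattern was left open. Their idea that the vanishing of a smaller amplitude can replace an equation also underlies Section \ref{sec:combs}. Some of their examples may occur in our lists. Our contribution is the general form of these lists and the proof that they are complete. Section \ref{sec:fano} rests on the universality theorem of Mn\"ev \cite{Mnev,Laf}. Universality up to retraction is a notion we borrow from Jelisiejew \cite{Jel}.

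\paragraph{Outline and contributions.}
Section \ref{sec:small} illustrates our results for $m\leq 6$, and Section \ref{sec:first} contains three basic lemmas. In Section \ref{sec:combs} we construct zeros from combinatorial objects called combs. Our first main result is Theorem \ref{thm:largest}: every zero has codimension at least $m-3$, and the zeros of codimension $m-3$ are exactly the comb spaces, together with two sporadic zeros for $m=6$. Their equations are allowed to have arbitrary complex coefficients. The second is Theorem \ref{thm:warren}: the parameters for which Warren's adjoint of the ABHY associahedron vanishes identically form a union of $2^{m-4}$ linear spaces. These are the maximal zeros containing $\im(U)$, and only $m-3$ of them are rectangles. The third is Theorem \ref{thm:universal}: every variety over $\QQ$ is locally a retract of an open subset of the reduced Fano scheme $F_3(\cA_m)$, for all large odd $m$. Hence maximal zeros require arbitrary number fields, and families of zeros need not be unirational (Corollary \ref{cor:fields}).

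\paragraph{Notation.}
We assume $m\geq4$ and label vertices by integers modulo $m$. We set $x_{ij}=x_{ji}$ and $x_{i,i+1}=0$. The variables $a_i=x_{i-1,i+1}$ are the \emph{ears}. For integers $i<j<i+m$, the \emph{arc} $[i,j]$ is the polygon with vertices $i,i+1,\ldots,j$. Its \emph{length} is $j-i$. For $j-i\geq2$ its amplitude is $A_{ij}$, so that $A_{i,i+2}=1$ and $A_{i,i+m-1}=\Amp_m$. We put $J_{i,i+1}=1$, and $J_{ij}=A_{ij}/x_{ij}$ for $2\leq j-i\leq m-2$. Sorting triangulations by the triangle on the side $(i,j)$ gives the Berends--Giele recursion \cite{BG}:
\begin{equation}\label{eq:BG}
A_{ij}\,=\,\sum_{i<k<j}J_{ik}J_{kj}.
\end{equation}
The Fibonacci numbers are normalized by $\Fib_1=\Fib_2=1$.

\section{Pentagons and hexagons}\label{sec:small}

\subsection{Four and five particles}
We have $\Amp_4=1/a_0+1/a_1$, so the only zero is $a_0+a_1=0$. For $m=5$, the hypersurface $\cA_5$ is the Segre cubic \cite[Section 2.2]{Tel}. Ten of its fifteen planes lie in coordinate hyperplanes. The other five are the skinny rectangles. Its lines move in two-dimensional families, so the finiteness in Theorem \ref{thm:largest} already fails in codimension $m-2$.

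\subsection{Six particles}
With $b_i=1/a_i$, the amplitude of the hexagon is
\begin{equation}\label{eq:hex}
\frac{(b_1+b_2)(b_4+b_5)}{x_{03}}+\frac{(b_2+b_3)(b_5+b_0)}{x_{14}}+\frac{(b_3+b_4)(b_0+b_1)}{x_{25}}+b_0b_2b_4+b_1b_3b_5 .
\end{equation}
By substitution, it vanishes on each of the following subspaces of $\CC^9$:
\begin{align}
a_0+a_1\,&=\,x_{03}-a_1-a_2\,=\,x_{14}-a_5-a_0\,=\,0,\label{eq:hex1}\\
a_0+a_1\,&=\,x_{03}-a_1-a_2\,=\,a_2+a_3\,=\,0,\label{eq:hex2}\\
a_0+a_1\,&=\,a_2+a_3\,=\,a_4+a_5\,=\,0.\label{eq:hex3}
\end{align}
The first is a skinny rectangle. The orbits under rotation have sizes $6$, $6$ and $2$, which accounts for the number $14$ in Example \ref{ex:intro}. We call the two zeros of type \eqref{eq:hex3} \emph{sporadic}.

\section{First properties}\label{sec:first}

Let $L$ be a regular subspace. A \emph{relation} is a linear form that vanishes on $L$. The relations form a vector space $R$ of dimension ${\rm codim}(L)$. For an arc of length at most $m-2$, let $R[i,j]\subseteq R$ consist of the relations that only involve diagonals with both endpoints in $\{i,\ldots,j\}$. The variable $x_{ij}$ is allowed here. For a set $V$ of vertices, let $r(V)$ be the dimension of the projection of $R$ to the coefficients of the diagonals with an endpoint in $V$. For $2\leq j-i\leq m-2$ we have
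\begin{equation}\label{eq:rank}
\dim R\,=\,\dim R[j,i+m]\,+\,r(i+1,\ldots,j-1).
\end{equation}
Two diagonals are \emph{parallel} if their variables are proportional on $L$. A diagonal is \emph{simple} if it is parallel to no other diagonal.

\begin{lemma}\label{lem:parallel}
Let $\mathcal D$ be a set of diagonals, $N$ of which are not simple. The projection of $R$ to the coefficients of $\mathcal D$ has dimension at least $N/2$. If equality holds, then these $N$ diagonals form parallel classes of size two, and no relation involves any other element of $\mathcal D$.
\end{lemma}
\begin{proof}
Suppose that a parallel class of size at least two meets $\mathcal D$ in $t\geq1$ elements. Its relations contribute $t-1$ dimensions if the class lies in $\mathcal D$, and $t$ dimensions otherwise. This is at least $t/2$, with equality only for a class of size two inside $\mathcal D$. In the equality case, these contributions span the projection.
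\end{proof}

\begin{lemma}\label{lem:residue}
Let $L$ be a zero and let $(i,j)$ be a simple diagonal. Then $A_{ij}$ or $A_{j,i+m}$ vanishes on $L'=L\cap\{x_{ij}=0\}$. If $A_{ij}$ does, then $L'$ projects to a zero of the polygon $[i,j]$ whose codimension is $\dim R[i,j]$.
\end{lemma}
\begin{proof}
No other variable vanishes on $L'$, and $x_{ij}\Amp_m$ restricts to $A_{ij}A_{j,i+m}$ there. The relations of the projection are obtained from $R[i,j]$ by dropping the term in $x_{ij}$. This operation is injective because $x_{ij}\notin R$.
\end{proof}

The next lemma shows that a single relation at one vertex constrains the whole polygon.

\begin{lemma}\label{lem:vertex}
Let $L$ be a zero and let $v$ be a vertex. Then $r(v)\geq1$. If $r(v)=1$, then one of the following holds on $L$.
\begin{enumerate}
\item[\rm(i)] For some $v+2\leq k\leq v+m-2$ we have $x_{vk}+a_k=0$, and $J_{ij}=J_{ik}J_{kj}/a_k$ whenever $v<i<k<j<v+m$.
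\item[\rm(ii)] For some $v+2\leq k\leq v+m-3$ we have $a_k+a_{k+1}=0$ and $x_{kv}-x_{k+1,v}=a_{k+1}$. Moreover, $J_{i,k+1}=J_{ik}/a_k$ for $v<i<k$, and $J_{kj}=J_{k+1,j}/a_{k+1}$ for $k+1<j<v+m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $S\subseteq\{v+2,\ldots,v+m-2\}$, let $J_S$ be the product of the $J_{ij}$ over all maximal intervals $\{i+1,\ldots,j-1\}$ of $S$. We sort triangulations by the set $S$ of vertices that are not joined to $v$. This gives
\[
D\,:=\,\Amp_m\cdot\prod_{k=v+2}^{v+m-2}x_{vk}\,=\,\sum_S J_S\prod_{k\in S}x_{vk}.
\]
Let $\mathbb K$ be the field of functions on $L$ generated by the diagonals that do not end at $v$. We view $D$ as a polynomial in the $x_{vk}$ over $\mathbb K$. It has degree at most one in each variable, and its constant term is $1$. If $r(v)=0$, the $x_{vk}$ are algebraically independent over $\mathbb K$, so $L$ is not a zero.

If $r(v)=1$, they satisfy exactly one affine linear equation over $\mathbb K$, and this equation divides $D$. Let $K$ index the variables that occur in it. The cofactor cannot involve these variables. Comparing constant and linear terms, we find
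\[
D\,=\,\Big(1+\sum_{k\in K}\frac{x_{vk}}{a_k}\Big)\cdot\sum_{S\cap K=\emptyset}J_S\prod_{k\in S}x_{vk},
\]
where the first factor vanishes on $L$. Thus $J_{S\cup\{k\}}=J_S/a_k$ if $k\in K$ and $S\cap K=\emptyset$, while $J_{\{k,k'\}}=0$ for distinct $k,k'\in K$. If $|k-k'|>1$, then $J_{\{k,k'\}}=1/(a_ka_{k'})\neq0$. Hence $K=\{k\}$ or $K=\{k,k+1\}$. In the first case, take $S=\{i+1,\ldots,j-1\}\setminus\{k\}$ to get (i). In the second case, $J_{k-1,k+2}=0$ means that $a_k+a_{k+1}=0$. Taking $S=\{i+1,\ldots,k-1\}$ and $S=\{k+2,\ldots,j-1\}$ gives (ii).
\end{proof}

\section{Combs}\label{sec:combs}

Let $2\leq N\leq m-2$. A \emph{comb} on $[0,N]$ consists of an integer $q\geq0$ and a decomposition of $\{2q+2,\ldots,N\}$ into consecutive intervals $I_q<I_{q-1}<\cdots<I_0$. We require $I_q\neq\emptyset$, but the other intervals may be empty. The \emph{teeth} of the comb are the sides $e_s=\{2s,2s+1\}$ for $0\leq s\leq q$. We set $e_{-1}=e_{q+1}=\emptyset$. The \emph{equations} of the comb say that, for each $0\leq s\leq q$,
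\begin{equation}\label{eq:comb}
x_{2s,j}-x_{2s+1,j}\quad\text{takes the same value for all }\ j\in e_{s-1}\cup e_{s+1}\cup I_s .
\end{equation}
A \emph{full comb} is a comb on $[0,m-2]$ with the vertex $m-1$ added to $I_0$. A \emph{comb space} is the solution space of a full comb, after any rotation of the labels. Thus a comb space is given by a row of consecutive disjoint sides, and by an order reversing distribution of the other vertices over these sides, in which the first and the last side receive at least one vertex. This description shows that the mirror image of a comb space is a comb space.

\begin{example}
Full combs with one tooth give the skinny rectangles. The zero \eqref{eq:hex2} has two teeth, with $I_1=\{4\}$ and $I_0=\{5\}$. Three teeth first occur for $m=8$, with equations
\[ a_0+a_1\,=\,a_2+a_3\,=\,a_4+a_5\,=\,x_{03}-a_1-a_2\,=\,x_{25}-a_3-a_4\,=\,0. \]
\end{example}

Setting $j=2s+2$ shows that the common value in \eqref{eq:comb} is $a_{2s+1}$. Let
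$\ell_{s,j}=x_{2s,j}-x_{2s+1,j}-a_{2s+1}$. We have $\ell_{s,2s-1}=-(a_{2s}+a_{2s+1})=\ell_{s,2s-2}+\ell_{s-1,2s+1}$. Therefore the equations of a comb are spanned by
\begin{equation}\label{eq:basis}
a_{2s}+a_{2s+1}\ \ (1\leq s\leq q),\qquad \ell_{s,2s+3}\ \ (0\leq s<q),\qquad \ell_{s,j}\ \ (j\in I_s,\ 2q+3\leq j\leq N).
\end{equation}
These are $N-2$ forms. For a full comb we take $N=m-2$ and add the form $a_0+a_1$.

\begin{proposition}\label{prop:count}
Comb spaces are regular of codimension $m-3$. For $m\geq5$ there are exactly $m\cdot\Fib_{m-3}$ of them.
\end{proposition}
\begin{proof}
The case $m=4$ is clear. For $m=5$ the forms are $a_0+a_1$ and $a_4-a_2-a_1$. They involve every variable except $a_3$, so the five rotations are distinct.

Let $m\geq6$. Each form $\ell_{s,j}$ in \eqref{eq:basis} contains a variable that is not an ear and occurs in none of the other forms. Hence the $m-3$ forms are independent. Solving for these variables and for the $a_{2s}$ expresses every coordinate as a nonzero linear form in the free variables, so the space is regular. Moreover, the relations among ears are spanned by the $a_{2s}+a_{2s+1}$. This recovers the teeth from the comb space. A vertex $2q+3\leq j\leq m-2$ lies in $I_s$ if and only if some relation involves a diagonal from $j$ to $e_s$ that is not an ear. So different data give different spaces. There are $\binom{m-4-q}{q}$ full combs with $q+1$ teeth, and these numbers sum to $\Fib_{m-3}$.
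\end{proof}

We say that a regular subspace $L$ has property $P(i,N)$ if
\[ J_{ij}\,=\,J_{i+1,j}/a_{i+1}\quad\text{on $L$, for all }\ i+2\leq j\leq N. \]

\begin{lemma}\label{lem:P}
Let $L$ be regular and let $2\leq N\leq m-2$.
\begin{enumerate}
\item[\rm(a)] $P(0,N)$ holds if and only if, for each $3\leq j\leq N$, one of $\ell_{0,j}$ and $A_{1j}$ vanishes on $L$.
\item[\rm(b)] $A_{-1,j}$ vanishes on $L$ for all $2\leq j\leq N$ if and only if $a_0+a_1\in R$ and $P(0,N)$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Property $P(0,2)$ always holds. If $P(0,j-1)$ holds, then \eqref{eq:BG} gives
\[ x_{0j}J_{0j}\,=\,J_{1j}+A_{1j}/a_1\,=\,(a_1+x_{1j})\,J_{1j}/a_1 .\]
So $P(0,j)$ is equivalent to $\ell_{0,j}J_{1j}=0$, which proves (a). For (b), note that $A_{-1,2}=1/a_0+1/a_1$. If $A_{-1,k}=0$ for $2\leq k<j$, then \eqref{eq:BG} reads $A_{-1,j}=J_{0j}+J_{1j}/a_0$.
\end{proof}

\begin{proposition}\label{prop:combzero}
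Every comb space is a zero.
\end{proposition}
\begin{proof}
We claim that a regular subspace satisfying the equations of a comb on $[0,N]$ has property $P(0,N)$. For $q=0$ this is Lemma \ref{lem:P}(a). For $q>0$, deleting $e_0$ and $I_0$ leaves a comb on an arc $[2,k]$, so $P(2,k)$ holds by induction. Since $a_2+a_3=0$, Lemma \ref{lem:P}(b) gives $A_{1j}=0$ for $4\leq j\leq k$. For $j=3$ and for $k<j\leq N$ we have $\ell_{0,j}=0$. The claim follows from Lemma \ref{lem:P}(a). A full comb has the additional equation $a_0+a_1=0$. By Lemma \ref{lem:P}(b), the amplitude $A_{-1,m-2}=\Amp_m$ vanishes.
\end{proof}

\section{The largest zeros}\label{sec:largest}

\begin{theorem}\label{thm:largest}
Every zero of $\Amp_m$ has codimension at least $m-3$. The zeros of codimension $m-3$ are the comb spaces and, for $m=6$, the two sporadic zeros. In particular, for $m=5$ and for all $m\geq7$, there are exactly $m\cdot\Fib_{m-3}$ zeros of codimension $m-3$.
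\end{theorem}

Thus the regular part of the Fano scheme $F_k(\cA_m)$ is empty for $k>n-d-1$, and it is an explicit finite set for $k=n-d-1$. We prove the theorem by induction on $m$. The case $m=4$ is in Section \ref{sec:small}. In the rest of this section we take $m\geq5$ and assume the codimension bound for polygons with fewer than $m$ vertices.

\begin{lemma}\label{lem:converse}
Let $L$ be regular with property $P(0,N)$, where $2\leq N\leq m-2$. Then $\dim R[0,N]\geq N-2$. If equality holds, then $R[0,N]$ is spanned by the equations of a comb on $[0,N]$.
\end{lemma}
\begin{proof}
Let $3\leq j\leq N$. By Lemma \ref{lem:P}(a), either $\ell_{0,j}\in R$, or $L$ projects to a zero of $[1,j]$. In the latter case, Lemma \ref{lem:vertex} applies to the vertex $j$ of that polygon. In both cases $R[0,j]$ is strictly larger than $R[0,j-1]$. This proves the bound.

Suppose that equality holds. Then $\dim R[0,j]=j-2$ for all $2\leq j\leq N$. If no $A_{1j}$ with $j\leq N$ vanishes on $L$, we get the comb with one tooth. Otherwise, let $k\leq N$ be maximal with $A_{1k}=0$. Since $A_{13}=1$, we have $k\geq4$ and $\ell_{0,3}\in R$. The polygon $[1,k]$ has $k$ vertices, so $\dim R[1,k]\geq k-3$. The forms $\ell_{0,j}$ are independent modulo $R[1,k]$. Hence $\ell_{0,3}$ is the only one with $3\leq j\leq k$ that lies in $R$. It follows that $A_{1j}=0$ for all $4\leq j\leq k$.

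By Lemma \ref{lem:P}(b), we have $a_2+a_3\in R$, and $P(2,k)$ holds. The relations $\ell_{0,3}$ and $a_2+a_3$ are independent modulo $R[2,k]$, so $\dim R[2,k]\leq k-4$. By induction on the length of the arc, $R[2,k]$ has dimension $k-4$ and comes from a comb on $[2,k]$. A dimension count shows that $R[0,N]$ is spanned by $R[2,k]$, these two relations, and the $\ell_{0,j}$ with $k<j\leq N$. These are the equations of the comb obtained by adding the tooth $\{0,1\}$ with the interval $\{k+1,\ldots,N\}$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $L$ be a zero with $r(v)=1$ for some vertex $v$. Then $\dim R\geq m-3$, and equality implies that $L$ is a comb space.
\end{proposition}
\begin{proof}
Suppose that case (ii) of Lemma \ref{lem:vertex} holds. Relabel so that $k=0$ and $3\leq v\leq m-2$. Then $P(0,v-1)$ holds, and so does its mirror image on the arc $[v+1-m,1]$. Lemma \ref{lem:converse} gives $v-3$ relations on the first arc and $m-v-2$ on the second. The arcs have no diagonal in common. The relation $a_0+a_1$ is independent of their relations, because $a_1\notin R$. Finally there is $\ell_{0,v}$, the only one of our relations that involves $v$. The total is $m-3$.

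If $\dim R=m-3$, both arcs carry combs, and these share the tooth $\{0,1\}$. The relations $a_0+a_1$ and $\ell_{0,v}$ say that $x_{0j}-x_{1j}$ has the same value on both arcs and at $j=v$. Join the two rows of teeth, and give the shared tooth the union of its two intervals and $\{v\}$. The result is a full comb whose equations span $R$.

Now suppose that case (i) holds. If $k=v+2$, relabel so that $v=-1$. Then $a_0+a_1\in R$ and $P(0,m-2)$ holds, and the statement follows from Lemma \ref{lem:converse}. The case $k=v+m-2$ is the mirror image.

For the other values of $k$, relabel so that $k=1$ and $4\leq v\leq m-2$. Taking $i=0$ in (i) gives $P(0,v-1)$. Taking $j=2$ gives its mirror image on $[v+1-m,2]$. These arcs share only the diagonal $(0,2)$, so they provide $(v-3)+(m-v-1)=m-4$ independent relations. Taking $(i,j)=(-1,3)$ gives $x_{-1,3}=a_0a_1a_2A_{-1,3}$ on $L$. Thus $x_{-1,3}$ is a rational function of the five diagonals of $[-1,3]$, and therefore a linear combination of them. This relation is new, since $(-1,3)$ lies in neither arc. Together with the relation at $v$, we obtain $\dim R\geq m-2$.
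\end{proof}

\begin{proposition}\label{prop:two}
Let $L$ be a zero with $r(v)\geq2$ for all $v$ and $\dim R\leq m-3$. Then $m=6$ and $L$ is sporadic.
\end{proposition}
\begin{proof}
Call an arc $[i,j]$ \emph{removable} if $(i,j)$ is a simple diagonal and $A_{j,i+m}$ vanishes on $L\cap\{x_{ij}=0\}$. In that case, Lemma \ref{lem:residue} and the induction hypothesis give $\dim R[j,i+m]\geq m-(j-i)-2$. By \eqref{eq:rank},
\begin{equation}\label{eq:removable}
r(i+1,\ldots,j-1)\,\leq\, j-i-1 .
\end{equation}
So no arc of length two is removable. Since a triangle has amplitude $1$, Lemma \ref{lem:residue} shows that no ear is simple.

For $m=5$, Lemma \ref{lem:parallel} now gives $\dim R\geq3$, a contradiction. For $m=6$, it shows that the ears form three parallel pairs and that no relation involves $x_{03},x_{14},x_{25}$. The three numerators in \eqref{eq:hex} must then vanish. Hence each pair consists of adjacent ears with sum zero, and $L$ is sporadic. From now on let $m\geq7$. We write $p_i=x_{i,i+3}$ and $q_i=x_{i,i+4}$, and we derive a contradiction in three steps.

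\smallskip
\emph{Step 1: no arc of length three is removable.} Suppose that $[0,3]$ is removable. The ears $a_0,\ldots,a_3$ have an endpoint in $\{1,2\}$. By \eqref{eq:removable} and Lemma \ref{lem:parallel}, they form two parallel classes, and no relation involves any other diagonal at $1$ or $2$. These other diagonals are therefore free coordinates on $L$. View $\Amp_m$ as a polynomial in their reciprocals. The diagonals $(2,5),(1,5),(1,6),\ldots,(1,m-2)$ cut the polygon into triangles and the quadrilaterals $[2,5]$ and $[-2,1]$. The coefficient of the corresponding monomial is
\[ (1/a_3+1/a_4)\,(1/a_{-1}+1/a_0). \]
This is nonzero on $L$, because $a_4$ and $a_{-1}$ belong to neither of the two classes. So $[0,3]$ is not removable. By Lemma \ref{lem:residue}, we conclude:
\begin{equation}\label{eq:step1}
\text{if $p_i$ is simple, then }\ a_{i+1}+a_{i+2}-\lambda p_i\in R\ \text{ for some }\lambda\in\CC .
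\end{equation}

\emph{Step 2: no arc of length four is removable.} Suppose that $[0,4]$ is removable, so that $r(1,2,3)\leq3$. The eleven distinct diagonals $a_0,\ldots,a_4,p_{-2},\ldots,p_3$ have an endpoint in $\{1,2,3\}$. By Lemma \ref{lem:parallel}, at least five of $p_{-2},\ldots,p_3$ are simple. Project their relations \eqref{eq:step1} to the coefficients of $a_0,\ldots,a_4$. We obtain five of the six forms
\[ a_0,\quad a_0+a_1,\quad a_1+a_2,\quad a_2+a_3,\quad a_3+a_4,\quad a_4. \]
Any five of these are independent, which contradicts $r(1,2,3)\leq3$.

\smallskip
\emph{Step 3: counting relations.} For $m=7,8$, both arcs cut off by $q_i$ have length three or four. By Lemma \ref{lem:residue}, no $q_i$ is simple. Lemma \ref{lem:parallel} gives $\dim R\geq7$ for $m=7$, and $\dim R\geq6$ for $m=8$. Both exceed $m-3$.

Let $m\geq9$, so that the $3m$ diagonals $a_i,p_i,q_i$ are distinct. Let $E\subseteq L^*$ be the span of the ears. We claim that each index $i$ satisfies one of the following:
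\begin{center}
\begin{tabular}{ll}
(1) $a_{i+1}+a_{i+2}=0$ on $L$; & (2) $p_i\in E$;\\
(3) $q_i$ is simple and lies in $E+\CC p_i$;\quad & (4) neither $p_i$ nor $q_i$ is simple.
\end{tabular}
\end{center}
Take $i=0$ and suppose that (1), (2) and (4) fail. By \eqref{eq:step1}, $p_0$ is not simple, so $q_0$ is simple. By Step 2 and Lemma \ref{lem:residue}, the function
\[ A_{04}\,=\,\Big(\frac1{a_1}+\frac1{a_2}\Big)\frac1{p_0}+\Big(\frac1{a_2}+\frac1{a_3}\Big)\frac1{p_1}+\frac{1}{a_1a_3} \]
vanishes on $L'=L\cap\{q_0=0\}$. Let $E'$ be the span of $a_1,a_2,a_3$ in $(L')^*$. If $p_0\in E'$, then $p_0\in E+\CC q_0$ on $L$, and (3) follows because $p_0\notin E$. If $p_0\notin E'$ and $p_1\in E'$, then $a_1+a_2$ vanishes on $L'$. As (1) fails, $a_1+a_2$ is a nonzero multiple of $q_0$ on $L$, and (3) holds again. If $p_0,p_1\notin E'$, we can send both to infinity with $a_1,a_2,a_3$ fixed. This gives $1/(a_1a_3)=0$, which is absurd. The claim is proved.

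Assign to each $i$ one condition that it satisfies, and let $t_1,\ldots,t_4$ count the indices of each type. List the variables in the following order: the ears, the other non-simple diagonals, the simple $p_i$, and all the rest. Then $\dim R$ is the number of variables that depend linearly on their predecessors. Among the ears there are at least $\min(t_1,m-1)$ of these. Each index of type (2) or (3) gives one more. Finally, a non-simple diagonal that is not an ear either lies in $E$, or belongs to a parallel class outside $E$ in which all members but the first are dependent. So the $2t_4$ diagonals of type (4) account for at least $t_4$ more. We obtain $\dim R\geq m-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:largest}]
By Lemma \ref{lem:vertex}, every zero of codimension at most $m-3$ is covered by Proposition \ref{prop:one} or Proposition \ref{prop:two}. It is therefore a comb space or sporadic. The converse and the count follow from Propositions \ref{prop:count} and \ref{prop:combzero} and from \eqref{eq:hex}.
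\end{proof}

\section{Warren's adjoint}\label{sec:warren}

In this section the vertices are $1,\ldots,m$. We use the ABHY associahedron with ray matrix $U\in\mathbb R^{n\times d}$ given by
\[ (Uy)_{ij}\,=\,y_{i-1}-y_{j-2}\quad (i<j),\qquad\text{where }\ y_0=y_{m-2}=0 .\]
For $m=6$ this is the matrix in \cite[Section 2.3]{Tel}. If $\{y: Uy+z\geq0\}$ is an associahedron, then $\Amp_m(Uy+z)$ is its canonical function and $\Adj_m(Uy+z)$ is Warren's adjoint \cite{War}; see \cite[Section 4]{Tel}. We determine all $z\in\CC^n$ for which this polynomial in $y$ is zero. Define
\[ h_{ij}\,=\,x_{1j}+x_{im}-x_{ij}\,=\,\sum_{k=1}^{i-1}\ \sum_{l=j}^{m-1}c_{kl},\qquad 2\leq i<j\leq m-1. \]
These $n-d$ forms and the variables $x_{13},\ldots,x_{1,m-1}$ are coordinates on $\CC^n$, and the $h_{ij}$ cut out $\im(U)$. A \emph{cut} is a set $T$ with $\{2\}\subseteq T\subseteq\{2,\ldots,m-2\}$. It defines the subspace
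\[ L_T\,=\,\{x\in\CC^n\,:\,h_{ij}(x)=0\ \text{ for all } i<j \text{ with } i\in T,\ j\notin T\}. \]

\begin{theorem}\label{thm:warren}
The polynomial $\Adj_m(Uy+z)\in\CC[y]$ is zero if and only if $z\in L_T$ for some cut $T$. The $2^{m-4}$ spaces $L_T$ are exactly the maximal zeros that contain $\im(U)$.
\end{theorem}

We need an expansion of the amplitude in the forms $h_{ij}$. It can be obtained by iterating the skinny splitting formula of \cite{JP}. We include a direct proof.

\begin{lemma}\label{lem:paths}
Summing over all paths $2=i_0<i_1<\cdots<i_k=m-1$ of any length, we have
\[ \Amp_m\,=\,\sum\ \prod_{s=1}^{k}\frac{h_{i_{s-1}i_s}\,J_{i_{s-1}i_s}}{x_{i_{s-1},m}\;x_{1,i_s}} .\]
\end{lemma}
\begin{proof}
All matrices and vectors are indexed by $2,\ldots,m-1$. Let $J=(J_{ij})_{i<j}$ be strictly upper triangular, and let $X={\rm diag}(x_{1j})$ and $X'={\rm diag}(x_{im})$. Consider the row vector $g=(J_{1j})$ and the column vector $f=(J_{im})$. The recursion \eqref{eq:BG} says that
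\[ g(X-J)=0,\qquad (X'-J)f=0,\qquad (J^2)_{ij}=x_{ij}J_{ij},\qquad gf=\Amp_m .\]
Hence $(X'-J)(X-J)=X'X-H$, where $H=(h_{ij}J_{ij})_{i<j}$. Let $\epsilon$ be the unit vector of index $2$. Since $x_{1j}\neq0$ for $j>2$, there are a vector $w$ with $w_2=0$ and a scalar $c$ such that $(X-J)w=f-c\,\epsilon$. Multiplying by $g$ gives $c=\Amp_m$. Multiplying by $X'-J$ gives $(X'X-H)w=-c\,x_{2m}\,\epsilon$. Therefore
\[ w_{m-1}=\frac1{x_{1,m-1}},\qquad w_i=\sum_{j>i}\frac{H_{ij}w_j}{x_{1i}x_{im}}\quad(2<i<m-1),\qquad c=\sum_{j>2}\frac{H_{2j}w_j}{x_{2m}} .\]
Repeated substitution gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:warren}]
No row of $U$ is zero, so $\Amp_m$ restricts to a rational function on $z+\im(U)$. Let $\Gamma(z)$ be the directed graph on $\{2,\ldots,m-1\}$ with an edge $i\to j$ whenever $i<j$ and $h_{ij}(z)\neq0$. We claim that the restriction is nonzero if and only if $\Gamma(z)$ has a path from $2$ to $m-1$.

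If there is no path, then the restriction is zero by Lemma \ref{lem:paths}. We prove the converse by induction on $m$. If the only path is $2\to3\to\cdots\to m-1$, then exactly one term in Lemma \ref{lem:paths} is nonzero. Otherwise some path avoids a vertex $k$ with $3\leq k\leq m-2$. On $z+\im(U)$, the ear $a_k$ has linear part $y_{k-2}-y_{k-1}$. No other variable has a proportional linear part. Hence $a_k\Amp_m$ restricts, on the hyperplane $a_k=0$, to the amplitude of the $(m-1)$-gon without the vertex $k$. We have
\[ a_k\,=\,x_{1,k+1}-x_{1k}+h_{k-1,k}-h_{k-1,k+1}, \]
so the variables $x_{1j}$ with $j\neq k$ remain free on this hyperplane. The forms $h_{ij}$ of the smaller polygon take the constant values $h_{ij}(z)$ there. The hyperplane thus projects onto a translate of the column span for the $(m-1)$-gon, and the graph of this translate is $\Gamma(z)$ with $k$ deleted. By induction the restriction is nonzero. This proves the claim.

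If $z\in L_T$, no edge leaves $T$, so there is no path. If there is no path, then $z\in L_T$ for the set $T$ of vertices reachable from $2$. This proves the first statement. Each $L_T$ contains $\im(U)$, so it is regular and hence a zero. Any zero containing $\im(U)$ lies in the union of the $L_T$, and thus in one of them. Finally, suppose that $L_T\subseteq L_{T'}$. Since the $h_{ij}$ are independent, every equation of $L_{T'}$ is an equation of $L_T$. The equations $h_{2j}$ give $T\subseteq T'$, and the equations $h_{i,m-1}$ give $T'\subseteq T$.
\end{proof}

\begin{example}
The cut $\{2,\ldots,k\}$ gives the rectangle \eqref{eq:rect}. For $m=6$ there is one other cut, $T=\{2,4\}$. Its equations $h_{23}=h_{25}=h_{45}=0$ are a rotation of \eqref{eq:hex2}. Such zeros are not seen by flattening polytopes. The ABHY polytopes and their limits have $c_{kl}\geq0$, and then a single equation $h_{i,i+1}=0$ forces a whole rectangle to vanish.
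\end{example}

\begin{remark}
For even $m$, the pion amplitude of the non-linear sigma model is the limit of $\delta^{m-2}\Amp_m(x+\delta\eta)$ as $\delta\to\infty$, where $\eta_{ij}=((-1)^i+(-1)^j)/2$; see \cite{hidden,NLSM}. The vector $\eta$ satisfies \eqref{eq:hex3}, \eqref{eq:comb} and all equations $h_{ij}=0$. Hence the pion amplitude also vanishes on every zero in Theorems \ref{thm:largest} and \ref{thm:warren}.
\end{remark}

\section{Fano schemes}\label{sec:fano}

The zeros listed so far are finite in number and have integer equations. We now show that general zeros are as complicated as arbitrary varieties. The Fano scheme $F_3(\cA_m)\subset{\rm Gr}(4,n)$ parametrizes the four-dimensional subspaces on which $\Adj_m$ vanishes. We give it the reduced structure.

\begin{theorem}\label{thm:universal}
Let $Y$ be a reduced affine scheme of finite type over $\QQ$. For every sufficiently large odd $m$, there are an open subset $\cU\subseteq F_3(\cA_m)$ consisting of regular subspaces and a morphism $\varphi:\cU\to Y$, both defined over $\QQ$, with the following property. Every complex point of $Y$ has a Zariski neighborhood in $Y_\CC$ over which $\varphi$ has a section.
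\end{theorem}

The proof has two ingredients. We first reduce $\Amp_m$ to a sum over a cycle, and then we wind this cycle around a configuration of points and lines.

Let $m=2k+1$. We call the $m$ diagonals $(ik,(i+1)k)$ \emph{long}, and we write $w_i$ for their variables, where $i\in\mathbb Z/m$. All other diagonals are \emph{short}. Two long diagonals cross unless their indices are consecutive. Hence
\begin{equation}\label{eq:cycle}
\Amp_m\,=\,\sum_{i}\frac{\alpha_i\alpha_{i+1}}{w_iw_{i+1}}+\sum_i\frac{\alpha_i\beta_i}{w_i}+\gamma,
\end{equation}
where $\alpha_i,\beta_i,\gamma$ are homogeneous Laurent polynomials in the short variables. Here $\alpha_i$ is the amplitude of the $(k+1)$-gon cut off by $w_i$. The functions $\beta_i$ and $\gamma$ are the sums over triangulations without long diagonals of the complementary $(k+2)$-gon and of the $m$-gon.

\begin{lemma}\label{lem:point}
For $k\geq6$, there is a vector $t$ of nonzero rational values for the short variables such that $\alpha_i(t)$ is nonzero and independent of $i$, and $\beta_i(t)=\gamma(t)=0$ for all $i$.
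\end{lemma}
\begin{proof}
For a small rational number $\varepsilon\neq0$, put
\[ J_1=1,\quad J_2=\varepsilon\,\frac{k^2-8k+18}{6},\quad J_3=\varepsilon\Big(1-\frac13\binom{k-2}{2}\Big),\quad J_4=\cdots=J_{k-1}=\varepsilon .\]
These numbers are nonzero. So are the sums $A_l=\sum_{a+b=l}J_aJ_b$ for $2\leq l\leq k$, because $A_2=1$ and $A_l=2J_{l-1}+O(\varepsilon^2)$ for $l>2$. Let $t_{i,i+l}=A_l/J_l$ for $2\leq l<k$. By \eqref{eq:BG} we have $J_{i,i+l}(t)=J_l$ and $\alpha_i(t)=A_k$. In the following sums, all indices are at most $k-1$. For $\gamma$, we sort triangulations by the triangle that contains the center of a regular $m$-gon:
\begin{align*}
\beta_i(t)&=\sum_{a+b=k+1}J_aJ_b\,=\,\varepsilon\,\big(2J_2+2J_3+(k-6)\varepsilon\big)\,=\,0,\\
\gamma(t)&=\frac m3\sum_{a+b+c=m}J_aJ_bJ_c\,=\,\frac m3\,\varepsilon^2\Big(3J_3+\Big(\binom{k-2}{2}-3\Big)\varepsilon\Big)\,=\,0.\qedhere
\end{align*}
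\end{proof}

A \emph{closed walk} on a set of points is a map $\pi$ from $\mathbb Z/m$ to that set. Its \emph{steps} are the pairs $\{i,i+1\}$, and the elements of $\pi^{-1}(p)$ are the \emph{visits} to $p$. The next lemma restates the classical fact that every connected graph has a cellular embedding with one face.

\begin{lemma}\label{lem:walk}
Consider finitely many points and lines, with at least two points on each line. Suppose that their incidence graph is connected and has $m$ edges. Then there is a closed walk $\pi$ on the points, with a line assigned to each step, such that:
\begin{enumerate}
\item[\rm(a)] The steps assigned to a line $\ell$ join the consecutive points in some cyclic order of the points of $\ell$, one step for each consecutive pair. In particular, each $p\in\ell$ meets exactly two of them.
\item[\rm(b)] For each line $\ell$ through $p$, link the visits to $p$ that belong to these two steps. Then all visits to $p$ are connected by links.
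\end{enumerate}
\end{lemma}
\begin{proof}
Thicken the incidence graph to a surface, using a disc for each vertex and a band for each edge. A spanning tree gives a surface with one boundary circle. Attach each further band, with a half twist if necessary, so that the boundary stays connected. The boundary circle now passes alternately along $m$ segments on point discs and $m$ segments on line discs. We take the former as visits and the latter as steps. Going around the disc of $\ell$ gives (a), and going around the disc of $p$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
For a simple matroid $M$ of rank three, let $\cR(M)$ be the space of point configurations in $\PP^2$ with matroid $M$, modulo ${\rm PGL}_3$. We use Mn\"ev's theorem in the form of \cite[Th\'eor\`eme I.14]{Laf}. It provides $M$ such that $\cR(M)$ is isomorphic over $\QQ$ to an open subset of some $Y\times\mathbb A^N$ that surjects onto $Y$.

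Let $\mathcal L$ be the set of lines of $M$, that is, its flats of rank two. Let $m\geq13$ be odd and at least the number of incidences between points and lines. Add points in general position on one line of $\mathcal L$ until there are exactly $m$ incidences with $\mathcal L$, and call the new matroid $M'$. Every collinear triple of $M'$ lies on a line of $\mathcal L$. The map $\cR(M')\to Y$ has a section near each complex point: keep the coordinates in $\mathbb A^N$ constant, and take for the new points constant linear combinations of two old ones. Fix $t$ as in Lemma \ref{lem:point}, and fix a walk $\pi$ for $\mathcal L$ as in Lemma \ref{lem:walk}.

\smallskip
\emph{From configurations to zeros.} Represent the points $p$ of a configuration in $\cR(M')$ by linear forms $Q_p$ on $\CC^3$. Let $Q_1,\ldots,Q_e$ be the forms on one line, in cyclic order, and let $[\cdot,\cdot]$ be a determinant on their span. For any nonzero $\xi$ in this span,
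\[ \frac{[Q_j,Q_{j+1}]}{Q_jQ_{j+1}}\,=\,\frac1\xi\Big(\frac{[Q_j,\xi]}{Q_j}-\frac{[Q_{j+1},\xi]}{Q_{j+1}}\Big). \]
So these terms sum to zero around the line. By Lemma \ref{lem:walk}(a), there are nonzero determinants $\kappa_i$ with $\sum_i\kappa_i/(Q_{\pi(i)}Q_{\pi(i+1)})=0$. Since $m$ is odd, the equations $\lambda_0=1$ and $\lambda_i\lambda_{i+1}\kappa_i=\mu$, for $i\in\mathbb Z/m$, have a solution in which $\mu$ and the $\lambda_i$ are Laurent monomials in the $\kappa_i$. Consider the four-dimensional subspace parametrized by
\begin{equation}\label{eq:model}
x_{\rm short}=\tau\cdot t,\qquad w_i=\lambda_i\,Q_{\pi(i)}(u),\qquad (\tau,u)\in\CC\times\CC^3 .
\end{equation}
It satisfies $\sum_i1/(w_iw_{i+1})=0$. By \eqref{eq:cycle} and Lemma \ref{lem:point}, it is a zero. Near any point of $\cR(M')$, this construction defines a morphism to the Grassmannian.

\smallskip
\emph{The open set.} Fix a short variable $x_\rho$. Let $\cU\subseteq F_3(\cA_m)$ consist of the subspaces $L$ with the following two properties.
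\begin{enumerate}
\item The space $L_0=L\cap\{x_\rho=0\}$ has dimension three. The forms $w_i,w_j,w_l$ are independent on $L_0$ whenever $\pi(i),\pi(j),\pi(l)$ is a basis of $M'$.
\item For each $i$, no short variable vanishes identically on the two-dimensional space $L\cap\{w_i=w_{i+1}=0\}$, and neither does $\alpha_i\alpha_{i+1}$.
\end{enumerate}
These conditions are open, they are defined over $\QQ$, and they imply that $L$ is regular. The subspaces \eqref{eq:model} satisfy them.

\smallskip
\emph{From zeros to configurations.} Let $L\in\cU$. By property 1, the forms $w_i$ and $w_j$ are not proportional on $L$ when $\pi(i)\neq\pi(j)$. Take a step $\{i,j\}$, where $j=i\pm1$, and let $\ell$ be its line. Let $\{i',j'\}$ be the other step of $\ell$ at the point $\pi(i)=\pi(i')$.

Multiply \eqref{eq:cycle} by $w_i$ and restrict to $L\cap\{w_i=0\}$. Then multiply by $w_j$ and restrict to $w_j=0$. The only terms that can survive come from steps $\{h,h'\}$ such that $w_h$ is proportional to $w_i$ and $w_{h'}$ lies in the span of $w_i,w_j$. By property 1, such a step has $\pi(h)=\pi(i)$ and $\pi(h')\in\ell$. It is therefore $\{i,j\}$ or $\{i',j'\}$. The term of $\{i,j\}$ is nonzero by property 2, and the sum is zero. Hence the term of $\{i',j'\}$ survives as well. This means that, on $L$,
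\[ \CC w_{i'}=\CC w_i\qquad\text{and}\qquad \CC w_{i'}+\CC w_{j'}=\CC w_i+\CC w_j .\]
By Lemma \ref{lem:walk}(b), all visits to a point $p$ define the same point of the plane $\PP(L_0^*)$. By Lemma \ref{lem:walk}(a), the points of each line in $\mathcal L$ are collinear there. Together with property 1, this shows that we have a configuration with matroid $M'$. Since $\cU$ is reduced, we obtain a morphism $\cU\to\cR(M')$ over $\QQ$. It sends \eqref{eq:model} back to the configuration we started from. Let $\varphi$ be its composition with $\cR(M')\to Y$. Composing local sections of $\cR(M')\to Y$ with \eqref{eq:model} gives local sections of $\varphi$.
\end{proof}

\begin{corollary}\label{cor:fields}
Let $K$ be a number field, and let $Y$ be a geometrically irreducible variety over $\QQ$. The following hold for all sufficiently large odd $m$.
\begin{enumerate}
\item[\rm(a)] There is a maximal zero of $\Amp_m$ such that $K$ embeds in every subfield of $\CC$ over which this zero is defined.
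\item[\rm(b)] Some irreducible component of $F_3(\cA_m)$, whose general member is regular, dominates $Y$. In particular, if $Y$ is not unirational, then neither is this component.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), apply Theorem \ref{thm:universal} to ${\rm Spec}\,K$, and let $L$ be a maximal zero that contains a member of $\cU$. Suppose that $L$ is defined over $K'$. The nonempty open set $\cU\cap{\rm Gr}(4,L)$ of the Grassmannian has a $K'$-rational point. Its image under $\varphi$ is an embedding $K\to K'$. For (b), apply the theorem to an affine open subset of $Y$, and note that $\varphi$ is surjective.
\end{proof}

Theorem \ref{thm:universal} concerns the reduced Fano scheme, and it gives a retraction, not a smooth morphism. We do not know whether every singularity type occurs on $F_3(\cA_m)$ itself.

\end{document}
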